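\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\id}[1]{{\mathfrak{#1}}}
\newcommand{\smat}[1]{\big(\begin{smallmatrix}#1\end{smallmatrix}\big)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Shim}{Shim}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

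\begin{document}

\title[Preimages for the Shimura map: a short proof]{A short proof of Sirolli's theorem on preimages for the Shimura map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sirolli attached to a Hilbert newform $g$ of parallel weight $2$ a linear combination of ternary theta series, and proved that its image under the Shimura map is a multiple of $g$ whenever it has the level of $g$. We give a shorter proof of this theorem, in the same generality. It rests on one count of lattices stable under a square root of a unit. It uses no Hecke operators in half-integral weight, no Eisenstein series, and only the trivial bound for the coefficients of a cusp form.
\end{abstract}

\maketitle

\section*{Introduction}

The Shimura map, defined over $\Q$ in \cite{shim-halfint} and over totally real fields in \cite{shim-hh}, produces modular forms of integral weight from forms of half-integral weight. By formulas of Waldspurger's type, the coefficients of a preimage of a newform $g$ encode central values of quadratic twists of its $L$-series. This makes it useful to have preimages in explicit form.

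Gross \cite{gross} obtained such preimages, for weight $2$ and prime level over $\Q$, from the ternary theta series of a definite quaternion algebra. His method was extended to level $p^2$ in \cite{PT}, and to Hilbert modular forms by Sirolli \cite{sirolli}. The main result of the latter article, \cite[Theorem 5.3]{sirolli}, concerns a quaternionic modular form $v$ with the Hecke eigenvalues of $g$, and its theta series $\theta(v)$. It says that if the lift $\tilde g=\Shim_\xi(\theta(v))$ has the level of $g$, then it is a multiple of $g$.

The proof given there shows that $\theta$ is Hecke linear, by matching a case analysis of $2\times2$ matrices with Shimura's formula for the Hecke operators in weight $3/2$. It then uses the Hecke linearity of $\Shim_\xi$. The cuspidality of $\tilde g$ is deduced from the theory of Hilbert Eisenstein series and Shahidi's bound towards the Ramanujan conjecture, and multiplicity one finishes the argument. The later extensions by Sirolli and Tornar\'ia, to higher weights in \cite{ST1} and to generalized theta series in \cite{ST3}, also pass through the Hecke linearity of the theta map.

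We observe that much less is needed. A modular form is determined by finitely many coefficients, and multiplicity one allows us to discard finitely many primes. So it is enough to check that the coefficients of $\tilde g$ and the eigenvalues $a_\pp$ of $g$ satisfy
\[
 C(\pp\id{m},\tilde g)=a_\pp\,C(\id{m},\tilde g)
\]
when $\id{m}$ is \emph{fixed} and $\pp$ is \emph{large}. In that range the quaternions being counted are square roots of a $\pp$-adic unit. For such an element $y$, the largest $y$-stable sublattice of a lattice $\Lambda$ is $\Lambda\cap\Lambda y$, and this gives the relation. The same relation forces $\tilde g$ to be cuspidal, since a non-zero constant term would make the coefficients of $g$ exceed Hecke's trivial bound.

The ingredients have classical sources. The identity in Lemma~\ref{lemma:count} is the easiest case of Eichler's commutation relation \cite{eichler}. In our setting it is a special case of \cite[Theorem 4.11]{sirolli}, and it is also familiar as the first norm relation for Heegner points (see \cite{gross-heegner}). Over $\Q$, Ponomarev \cite{ponomarev} used Eichler's relation to compute Shimura lifts of ternary theta series; see also \cite{SP}. Studying the cusps by means of primes congruent to $1$ is the device behind the Manin--Drinfeld theorem \cite{drinfeld}. Our contribution is the reduction of Sirolli's theorem to these two elementary steps, both of which we prove.

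\medskip

In the first section we prove a criterion for a Hilbert modular form to be a cusp form with the eigenvalues of $g$. The second and third sections recall quaternionic modular forms and the Shimura map. In the fourth section we define $\theta$ and count lattices. The main result, Theorem~\ref{thm:main}, is proved in the fifth section, and the last section contains an example.

\medskip

Like \cite{sirolli}, we quote from \cite{shim-hh} the transformation law of theta series and the existence of the Shimura map, which are needed to state the theorem, and we quote multiplicity one. No result proved in \cite{sirolli} is used. We do not reprove the auxiliary results of that article which our argument bypasses, such as the full Hecke linearity of $\theta$.

\section{Hilbert modular forms}\label{sec:1}

Throughout, $F$ is a totally real field of degree $d$, with ring of integers $\OO$ and different $\id{d}$, and $F^+$ is its set of totally positive elements. We write $N$ for the absolute norm and $\pp$ for a prime ideal of $\OO$. ``Almost all'' means all but finitely many.

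The group $\GL_2^+(F)$ of matrices with determinant in $F^+$ acts on the product $\HH^d$ of $d$ upper half-planes through the real embeddings $\tau$ of $F$. For $\gamma=\smat{a_\gamma&b_\gamma\\c_\gamma&d_\gamma}$ in this group, a function $\phi$ on $\HH^d$, and $\nu\in F$, put
\[
 (\phi\vert\gamma)(z)=N(\det\gamma)\prod_\tau\big(\tau(c_\gamma)z_\tau+\tau(d_\gamma)\big)^{-2}\phi(\gamma z),
 \qquad
 e_F(\nu,z)=\exp\Big(2\pi i\sum_\tau\tau(\nu)z_\tau\Big).
\]

Fix representatives $\id{b}_l$ of the narrow ideal classes. For a non-zero integral ideal $\id{n}$, put
\[
 A_l=\begin{pmatrix}\OO&(\id{b}_l\id{d})^{-1}\\ \id{b}_l\id{d}\id{n}&\OO\end{pmatrix},
 \qquad \Gamma_l=A_l^\times\cap\GL_2^+(F).
\]
The space $M_\mathbf{2}(\id{n})$ consists of the tuples $h=(h_l)$ of functions, holomorphic on $\HH^d$ and at the cusps, with $h_l\vert\gamma=h_l$ for $\gamma\in\Gamma_l$. It is finite dimensional. We write $c(\nu,\phi)$ for the coefficient of $e_F(\nu,z)$ in the Fourier series of $\phi$. The subspace $S_\mathbf{2}(\id{n})$ of cusp forms is defined by the vanishing of $c(0,h_l\vert\gamma)$ for all $l$ and all $\gamma\in\GL_2^+(F)$. For a non-zero integral ideal $\id{m}$, written as $\id{m}=\nu\id{b}_l^{-1}$ with $\nu\in F^+$, put
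\[
 C(\id{m},h)=N(\id{b}_l)^{-1}c(\nu,h_l).
\]
These numbers determine $h$, because a constant form of weight $\mathbf{2}$ is zero.

We need two basic properties of the Hecke operator $T_\pp$, for $\pp\nmid\id{n}$ (see \cite[\S2]{shim-special}). The first is that
\begin{equation}\label{eqn:hecke-coef}
 C(\id{m},T_\pp h)=C(\pp\id{m},h)\qquad\text{if }\pp\nmid\id{m}.
\end{equation}
The second is that, when $\pp$ has a totally positive generator,
\begin{equation}\label{eqn:hecke-cosets}
 (T_\pp h)_l=\sum_\alpha h_l\vert\alpha,
\end{equation}
the sum being over the $N(\pp)+1$ classes $\Gamma_l\alpha$ of elements $\alpha\in A_l\cap\GL_2^+(F)$ with $(\det\alpha)\OO=\pp$.

\medskip

For the rest of this section $g\in S_\mathbf{2}(\id{c})$ is a newform, scaled so that $C(\OO,g)=1$, with $T_\pp g=a_\pp g$ for $\pp\nmid\id{c}$, and $\id{n}$ is a multiple of $\id{c}$. The functions $\vert g_l(z)\vert\prod_\tau\operatorname{Im}z_\tau$ are bounded, which gives Hecke's trivial bound
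\begin{equation}\label{eqn:trivial}
 C(\id{m},g)=O(N(\id{m})).
\end{equation}
For an integral ideal $\id{e}$, let $g_\id{e}\in S_\mathbf{2}(\id{ec})$ be the usual shift of $g$. Its $\id{m}$-th coefficient is $C(\id{m}\id{e}^{-1},g)$ if $\id{e}\mid\id{m}$, and $0$ otherwise.

We use multiplicity one in the following form. See \cite{miyake} and \cite[\S3]{SW}, and also \cite{JS}, as stated in \cite[Introduction]{walji}, for the version in which no central character is prescribed.\footnote{The central characters agree automatically. Suppose that two unitary cuspidal representations $\Pi,\Pi'$, with central characters $\omega,\omega'$, share almost all eigenvalues $a_\pp$. Then $a_\pp=\omega(\pp)\overline{a_\pp}=\omega'(\pp)\overline{a_\pp}$. So for almost all $\pp$, either $\Pi_\pp\simeq\Pi'_\pp$, or $a_\pp=0$ and the Euler factors of $L(s,\Pi\times\widetilde\Pi)$ and $L(s,\Pi'\times\widetilde\Pi)$ both have the form $(1-\epsilon N(\pp)^{-2s})^{-2}$ with $\vert\epsilon\vert=1$. The second $L$-function thus inherits the pole at $s=1$ of the first, and $\Pi'\simeq\Pi$ by \cite{JS}.}

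\begin{theorem}\label{thm:mult-one}
If $h\in S_\mathbf{2}(\id{n})$ satisfies $T_\pp h=a_\pp h$ for almost all $\pp$, then $h$ is a linear combination of the forms $g_\id{e}$ with $\id{ec}\mid\id{n}$. In particular, if $\id{n}=\id{c}$ then $h\in\C g$.
\end{theorem}

Both hypotheses of this theorem can be checked one coefficient at a time.

\begin{proposition}\label{prop:criterion}
Let $h\in M_\mathbf{2}(\id{n})$. Suppose that for each $\id{m}$ the equality
\[
 C(\pp\id{m},h)=a_\pp\,C(\id{m},h)
\]
holds for all $\pp$ outside a finite set, which may depend on $\id{m}$. Then $T_\pp h=a_\pp h$ for almost all $\pp$, and $h$ is a cusp form.
\end{proposition}

\begin{proof}
As $M_\mathbf{2}(\id{n})$ is finite dimensional, its elements are determined by their coefficients at finitely many ideals $\id{m}_1,\dots,\id{m}_s$. By \eqref{eqn:hecke-coef} and the hypothesis, for almost all $\pp$ the forms $T_\pp h$ and $a_\pp h$ have the same coefficients at these ideals. Hence they are equal.

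Now let $\phi=h_l\vert\gamma$ with $\gamma\in\GL_2^+(F)$. We must show that $c(0,\phi)=0$. Put $A=\gamma^{-1}A_l\gamma$, and take a positive integer $k$ with $kM_2(\OO)\subseteq A\subseteq k^{-1}M_2(\OO)$. Let $\mathcal{P}$ be the set of primes $\pp\nmid\id{n}$ which satisfy $T_\pp h=a_\pp h$ and have a totally positive generator $\varpi\equiv1\pmod k$. It contains almost all primes of a narrow ray class, so $\sum_{\pp\in\mathcal{P}}N(\pp)^{-1}$ diverges by Dirichlet's theorem for ray classes.

For $\pp\in\mathcal{P}$, consider the $N(\pp)+1$ matrices
\[
 \begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}1&ku\\0&\varpi\end{pmatrix}\quad(u\in\OO\text{ modulo }\pp).
\]
They lie in $A$, being congruent to $1$ modulo $k$. Their rows span distinct lines modulo $\pp$, so they are pairwise inequivalent under left multiplication by $A^\times\subseteq\GL_2(\OO_\pp)$. As $\beta$ runs over them, the elements $\gamma\beta\gamma^{-1}$ therefore represent the classes in \eqref{eqn:hecke-cosets}. Applying $\vert\gamma$ to that formula we get
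\[
 a_\pp\,\phi(z)=N(\pp)\,\phi(\varpi z)+N(\pp)^{-1}\sum_u\phi\Big(\frac{z+ku}{\varpi}\Big),
\]
and so $a_\pp\,c(0,\phi)=(N(\pp)+1)\,c(0,\phi)$.

If $c(0,\phi)\neq0$, then $a_\pp=N(\pp)+1$ for all $\pp\in\mathcal{P}$. For a product $\id{m}$ of distinct primes of $\mathcal{P}$, formula \eqref{eqn:hecke-coef} then gives
\[
 C(\id{m},g)/N(\id{m})=\prod_{\pp\mid\id{m}}\big(1+N(\pp)^{-1}\big).
\]
These products are unbounded, which contradicts \eqref{eqn:trivial}.
\end{proof}

\section{Quaternionic modular forms}\label{sec:2}

Our reference for quaternion algebras is \cite{vig}. From now on $R$ is an Eichler order of reduced discriminant $\id{c}$ in a totally definite quaternion algebra $B$ over $F$, with reduced norm $\nrd$ and reduced trace $\trd$. The space $M(R)$ of \emph{quaternionic modular forms} has as a basis over $\C$ the classes $[I]$ of locally principal left $R$-ideals, modulo right multiplication by $B^\times$. For $\pp\nmid\id{c}$ it carries the operator
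\[
 T_\pp[I]=\sum_{J\in t_\pp(I)}[J],
\]
where $t_\pp(I)$ is the set of locally principal left $R$-ideals $J\subseteq I$ of index $\pp^2$.

We recall how $t_\pp(I)$ is described by lattices of rank two. Write $R_r(I)$ for the right order of $I$, and identify $R_r(I)_\pp$ with $M_2(\OO_\pp)$, acting on the right on $\Lambda=\OO_\pp^2$. An ideal $J\in t_\pp(I)$ agrees with $I$ away from $\pp$. At $\pp$ we have $J_\pp=I_\pp\alpha$, where $\alpha\in M_2(\OO_\pp)$ has determinant of valuation $1$ and is unique up to left multiplication by $\GL_2(\OO_\pp)$. Thus $J\mapsto\Lambda_J=\Lambda\alpha$ is a bijection from $t_\pp(I)$ onto the set of sublattices of index $\pp$ in $\Lambda$, and
\begin{equation}\label{eqn:right-order}
 R_r(J)_\pp=\alpha^{-1}M_2(\OO_\pp)\,\alpha=\{y\in B_\pp:\Lambda_J\,y\subseteq\Lambda_J\}.
\end{equation}

\section{Forms of half-integral weight and the Shimura map}\label{sec:3}

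Let $\psi$ be the Hecke character of $F(\sqrt{-1})/F$. We denote by $\psi_\infty$ its archimedean part, by $\psi_{4\id{c}}$ its part at the primes dividing $4\id{c}$, and by $\psi^*$ its ideal character. Let $\JJ(\beta,z)$ be the automorphy factor of parallel weight $3/2$ of \cite{shim-hh}. The space $M_\mathbf{3/2}(4\id{c},\psi)$ consists of the functions $f$, holomorphic on $\HH^d$ and at the cusps, such that
\[
 f(\beta z)=\psi_{4\id{c}}(a_\beta)\,\JJ(\beta,z)f(z)
\]
for all $\beta\in\SL_2(F)$ with $a_\beta,d_\beta\in\OO$, $b_\beta\in2\id{d}^{-1}$ and $c_\beta\in2\id{cd}$.

Such a form has Fourier coefficients $\lambda(\nu,\id{a},f)$ for each fractional ideal $\id{a}$. Take a finite idele $t$ generating $\id{a}$ and, by strong approximation, an element $\beta\in\SL_2(F)$ sufficiently close to $\smat{t&0\\0&t^{-1}}$ at the finite places. With the sign $\varepsilon=\psi_\infty(d_\beta)\psi^*(d_\beta\id{a})$, the coefficients are given by \cite[(3.14c)]{shim-hh}:
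\begin{equation}\label{eqn:lambda}
 \varepsilon\,\JJ(\beta,\beta^{-1}z)f(\beta^{-1}z)=N(\id{a})^{-1/2}\sum_{\nu\in F}\lambda(\nu,\id{a},f)\,e_F(\nu,z/2).
\end{equation}

Fix a totally positive $\xi\in\OO$, and let $\qq^2$ be the largest square dividing $\xi\OO$. The Shimura map $\Shim_\xi:M_\mathbf{3/2}(4\id{c},\psi)\to M_\mathbf{2}(2\id{c})$ of \cite[Theorems 6.1 and 6.2]{shim-hh} is determined by
\begin{equation}\label{eqn:shim}
 C(\id{m},\Shim_\xi(f))=\sum_{\id{a}\mid\id{m}}\chi(\id{m}\id{a}^{-1})\,N(\id{a})\,\lambda(\xi,\qq^{-1}\id{a},f),
\end{equation}
where $\chi$ is the ideal character attached to $F(\sqrt{-\xi})/F$. (Shimura writes this as an identity of formal Dirichlet series for his normalized coefficients $N(\id{m})^{-1}C(\id{m},\cdot)$.) All we use about $\chi$ is that it is completely multiplicative, and that $\chi(\pp)$ is the quadratic residue symbol $\big(\frac{-\xi}{\pp}\big)$ for $\pp\nmid2\xi\id{c}$.

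\section{Ternary theta series}\label{sec:4}

Let $Q$ be a totally positive definite ternary quadratic form over $F$ whose determinant is a square, and let $S$ be the symmetric bilinear form with $S(y,y)=Q(y)$. For an $\OO$-lattice $L$ of rank three, put
\[
 L^\#=\{y:S(y,L)\subseteq\OO\},\qquad \vartheta_L(z)=\sum_{y\in L}e_F(Q(y),z/2).
\]
We quote the transformation law of theta series from \cite[Propositions 11.4, 11.5 and 11.7]{shim-hh}. The statement below is the complex conjugate of what those results give for the form $-Q$ and the characteristic function of $L$.

\begin{theorem}\label{thm:transf}
If $Q(L)\subseteq\OO$ and $Q(L^\#)\subseteq\id{c}^{-1}$, then $\vartheta_L\in M_\mathbf{3/2}(4\id{c},\psi)$. For $\id{a}$, $\beta$ and $\varepsilon$ as in \eqref{eqn:lambda},
\[
 \JJ(\beta,\beta^{-1}z)\,\vartheta_L(\beta^{-1}z)=\varepsilon\,N(\id{a})^{-3/2}\,\vartheta_{\id{a}^{-1}L}(z).
\]
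\end{theorem}

We take $Q=\nrd$ on the space $V$ of quaternions of trace zero. In a standard basis $i,j,ij$ its determinant is $(i^2j^2)^2$. For a locally principal left $R$-ideal $I$ and a fractional ideal $\id{a}$, put
\[
 L_I=\{x-\overline{x}:x\in R_r(I)\},\qquad
 \theta([I])=\vartheta_{L_I},\qquad
 r(\id{a},[I])=\#\{y\in\id{a}^{-1}L_I:\nrd(y)=\xi\}.
\]
The last two depend only on $[I]$, since $L_{Ix}=x^{-1}L_Ix$, and we extend them linearly to $M(R)$. The map $x\mapsto x-\overline{x}$ identifies $R_r(I)/\OO$, with the form $4\nrd(x)-\trd(x)^2$, with $L_I$. So $\theta$ is the map of \cite{sirolli}. As in that article, its modularity comes down to the level of $L_I$.

\begin{proposition}\label{prop:theta}
For $v\in M(R)$ we have $\theta(v)\in M_\mathbf{3/2}(4\id{c},\psi)$ and $\lambda(\xi,\id{a},\theta(v))=N(\id{a})^{-1}r(\id{a},v)$.
\end{proposition}

\begin{proof}
Since $L_I\subseteq R_r(I)$, we have $\nrd(L_I)\subseteq\OO$. For $y\in V$ and $x\in B$ we have $S(y,x-\overline{x})=-\trd(yx)$, so $L_I^\#$ lies in the dual of $R_r(I)$ for the trace form. If $B_\pp$ is split, then $R_r(I)_\pp$ is conjugate to $\smat{\OO_\pp&\OO_\pp\\ \id{c}_\pp&\OO_\pp}$, whose dual is $\smat{\OO_\pp&\id{c}_\pp^{-1}\\ \OO_\pp&\OO_\pp}$. Otherwise $\pp\mid\id{c}$, the order $R_r(I)_\pp$ is maximal, and its dual is the inverse of its maximal ideal. In both cases the dual has reduced norms in $\id{c}_\pp^{-1}$. Hence Theorem~\ref{thm:transf} applies to $L_I$, and comparing it with \eqref{eqn:lambda} gives the coefficients.
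\end{proof}

The next lemma is our only link between the theta series and the Hecke operators.

\begin{lemma}\label{lemma:count}
Let $\pp\nmid2\xi\id{c}$, and let $\id{a}$ be a fractional ideal prime to $\pp$. For every $v\in M(R)$,
\[
 r(\id{a},T_\pp v)=r(\pp\id{a},v)+\chi(\pp)\,r(\id{a},v).
\]
\end{lemma}

\begin{proof}
We may take $v=[I]$. Let $\Lambda$ be as in Section~\ref{sec:2}. We compare the contributions to both sides of each $y\in V$ with $\nrd(y)=\xi$, that is, with $y^2=-\xi$. Both are zero unless $y$ lies in $\id{a}^{-1}L_I$ locally at every prime other than $\pp$, so we assume that it does.

Since $\pp$ is odd, $(L_J)_\pp=V_\pp\cap R_r(J)_\pp$ for every $J$. By \eqref{eqn:right-order}, the contribution of $y$ to the left side is then the number of $y$-stable sublattices of index $\pp$ in $\Lambda$.

As $\det y$ is a unit at $\pp$, there are a basis $e_1,e_2$ of $\Lambda$ and an integer $n\geq0$ such that
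\[
 \Lambda y=\pp^{-n}\OO_\pp\,e_1\oplus\pp^{n}\OO_\pp\,e_2.
\]
Thus $y\in\pp^{-k}(L_I)_\pp$ if and only if $k\geq n$. The contribution of $y$ to the right side is therefore $1+\chi(\pp)$, $1$ or $0$, according as $n=0$, $n=1$ or $n\geq2$.

The lattice $\Lambda\cap\Lambda y$ has index $\pp^n$ in $\Lambda$, and it is $y$-stable because $\Lambda y^2=\Lambda$. It contains every $y$-stable sublattice $\Lambda'$ of $\Lambda$, because $\Lambda'=\Lambda'y$. Hence there is exactly one stable sublattice of index $\pp$ if $n=1$, and none if $n\geq2$. If $n=0$, these sublattices correspond to the eigenlines of $y$ in $\Lambda/\pp\Lambda$. There are $1+\chi(\pp)$ of them, since the characteristic polynomial $X^2+\xi$ is separable modulo $\pp$.
\end{proof}

\section{Identifying the preimages}\label{sec:5}

We can now prove the main result. Its last assertion is \cite[Theorem 5.3]{sirolli}. The field $F$, the Eichler order $R$, its discriminant $\id{c}$ and the totally positive integer $\xi$ are arbitrary.

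\begin{theorem}\label{thm:main}
Let $g\in S_\mathbf{2}(\id{c})$ be a newform with eigenvalues $a_\pp$, and let $v\in M(R)$ satisfy $T_\pp v=a_\pp v$ for $\pp\nmid\id{c}$. Then $\tilde g=\Shim_\xi(\theta(v))$ is a linear combination of the forms $g_\id{e}$ with $\id{e}\mid2$. If $\tilde g\in M_\mathbf{2}(\id{c})$, then $\tilde g\in\C g$.
\end{theorem}

\begin{proof}
By \eqref{eqn:shim} and Proposition~\ref{prop:theta},
\[
 C(\id{m},\tilde g)=N(\qq)\sum_{\id{a}\mid\id{m}}\chi(\id{m}\id{a}^{-1})\,r(\qq^{-1}\id{a},v).
\]
Fix $\id{m}$, and let $\pp\nmid2\xi\id{cm}$. The divisors of $\pp\id{m}$ are the ideals $\pp\id{a}$ and $\id{a}$ with $\id{a}\mid\id{m}$, and each $\qq^{-1}\id{a}$ is prime to $\pp$. So Lemma~\ref{lemma:count} gives
\begin{align*}
 C(\pp\id{m},\tilde g)
 &=N(\qq)\sum_{\id{a}\mid\id{m}}\chi(\id{m}\id{a}^{-1})\big(r(\pp\qq^{-1}\id{a},v)+\chi(\pp)\,r(\qq^{-1}\id{a},v)\big)\\
 &=N(\qq)\sum_{\id{a}\mid\id{m}}\chi(\id{m}\id{a}^{-1})\,r(\qq^{-1}\id{a},T_\pp v)
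 =a_\pp\,C(\id{m},\tilde g).
\end{align*}
Now apply Proposition~\ref{prop:criterion} and Theorem~\ref{thm:mult-one} to $h=\tilde g$, with $\id{n}=2\id{c}$ for the first assertion and with $\id{n}=\id{c}$ for the second.
\end{proof}

\begin{remark}
A non-zero $v$ as in the theorem is provided by the Jacquet--Langlands correspondence, which plays no other role here. In \cite{sirolli} the vector $v$ is taken in the cuspidal subspace of $M(R)$, a condition we did not need to impose. As in that article, $\tilde g$ may be zero.
\end{remark}

\begin{remark}\label{rmk:conventions}
The values of $\chi$ at the primes dividing $2\xi\id{c}$ did not enter the proof, and $\qq$ could have been any fixed fractional ideal. The last assertion of the theorem therefore holds for every variant of \eqref{eqn:shim} obtained by changing these data, such as the one used over $\Q$ by Kohnen \cite{kohnen}.
\end{remark}

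\section{An example}\label{sec:6}

The following case, which goes back to \cite{gross}, can be checked by hand. Let $F=\Q$, let $R$ be a maximal order of discriminant $11$, and let
\[
 g=q-2q^2-q^3+2q^4+q^5+\cdots,\qquad q=e^{2\pi iz},
\]
be the newform of level $11$. There are two ideal classes $[I_1],[I_2]$, and $v=[I_2]-[I_1]$ has the eigenvalues of $g$. The norm forms of $L_{I_1}$ and $L_{I_2}$ are
\[
 (2x+z)^2+11(y^2+z^2)\qquad\text{and}\qquad\tfrac13\big((3x+y+z)^2+44(y^2-yz+z^2)\big).
\]
Take $\xi=3$. Counting the representations of $3$, $12$ and $75$, we find
\[
 r(\Z,v)=2-0=2,\qquad r(2\Z,v)=2-4=-2,\qquad r(5\Z,v)=8-4=4.
\]
Since $\chi(5)=-1$, Lemma~\ref{lemma:count} reads $2a_5=4-2$, in agreement with $a_5=1$.

With Shimura's convention $\chi(2)=0$ we get $\tilde g=2q-2q^2+\cdots$, so Theorem~\ref{thm:main} gives $\tilde g=2g(z)+2g(2z)$. With Kohnen's convention $\chi(2)=-1$, the Dirichlet series of $\tilde g$ is divided by $1+2^{-s}$, and the lift is $2g$. Thus whether the lift has level $\id{c}$ depends on the convention at $2$. By Remark~\ref{rmk:conventions}, our proof covers both.

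\end{document}
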